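\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage[a4paper,textwidth=17cm,top=2.5cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ch}{ch}
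\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathbf p}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\nr}{\mathrm{nr}}

\title{Baum--Bott Residues and Algebraic Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65; Secondary 14C15, 14C25, 14G35}
\keywords{Baum--Bott residues, Chow groups, algebraic equivalence,
Godbillon--Vey class, transversely projective foliations}

\begin{document}

\begin{abstract}
The Chow discrepancy of a codimension-one foliation on a smooth complex
projective variety measures the failure of the Baum--Bott formula modulo
rational equivalence. Barbassa computed it for closed rational one-forms
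and conjectured that it is always algebraically trivial. For an arbitrary
foliation, we identify its class modulo algebraic equivalence with the
boundary of the algebraic Godbillon--Vey class. When the latter class
vanishes, we compute the discrepancy in the Chow group. We deduce the
conjecture for transversely affine foliations, for pullbacks from
surfaces, and for transversely projective foliations outside one
arithmetic family. For that family we prove the conjecture at the level
of Abel--Jacobi invariants, and show that it is equivalent to a rank-two
form of Bloch's conjecture on flat bundles. Conversely, on every variety,
every algebraically trivial class of codimension two is a discrepancy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension
$n\geq2$. A codimension-one foliation $\F$ on $X$ is given by a nonzero
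rational one-form $\omega$ with $\omega\wedge d\omega=0$, taken up to a
rational factor. Baum and Bott~\cite{BaumBott} attach a complex number
$\BB(\F,Z)$ to each codimension-two component $Z$ of the singular locus.
If $N_\F$ is the normal sheaf, their residue formula says that
\[
  \Delta(\F):=c_1(N_\F)^2-\sum_Z\BB(\F,Z)\,[Z]\ \in\ \CH^2(X)_\C
\]
is homologically trivial.

This class is the \emph{Chow discrepancy} of Barbassa~\cite{Barbassa}.
He proved that all Baum--Bott residues of $\F$ are classes of algebraic
cycles, and that $\Delta(\F)$ controls the failure of the residue formulas
for his representatives in the Chow ring. Corr\^ea and
Seade~\cite{CorreaSeade} have since proved that the residues of degree at
least three are rational homology classes. When $\F$ is defined by a
closed rational one-form, $\Delta(\F)$ is computed in
\cite[Theorem~B]{Barbassa}. The classes so obtained span
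$\Pic^0(X)_\C\cdot\CH^1(X)_\C$, and hence lie in the subspace
$\CH^2(X)_{\alg,\C}$ of algebraically trivial classes. Barbassa
conjectures that $\Delta(\F)\in\CH^2(X)_{\alg,\C}$ for every $\F$
\cite[Conjecture~5.1]{Barbassa}.

Our first result applies to all foliations. Choose a rational one-form
$\theta$ with $d\omega=\theta\wedge\omega$. The \emph{algebraic
Godbillon--Vey class} of $\F$ is
\[
  \gv(\F):=\frac1{(2\pi i)^2}\,[\theta\wedge d\theta]\ \in\
  H^3(\C(X);\C),
\]
where the target is the space of closed rational three-forms modulo
exact ones.

\medskip
\noindent\textbf{Theorem A.}
Let $\F$ be a codimension-one foliation on $X$. Then $\Delta(\F)$ is
algebraically trivial if and only if $\gv(\F)$ comes from $H^3(X;\C)$.
If $\theta\wedge d\theta=d\beta$ for a rational two-form $\beta$, then
\[
  \Delta(\F)=\sum_D(\iota_D)_*\Res(\kappa_D)
  \ \ \text{in }\CH^2(X)_\C .
\]
Here $D$ runs over finitely many prime divisors,
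$\iota_D\colon\widetilde D\to X$ is a resolution of $D$, and $\kappa_D$ is
a closed rational one-form on $\widetilde D$ given explicitly by
$\omega$, $\theta$ and $\beta$.
\medskip

For a closed one-form we may take $\theta=0$ and $\beta=0$, and the
formula reduces to that of Barbassa. The choice $\beta=0$ is also
available when $\F$ is \emph{transversely affine}, meaning that $\theta$
can be chosen closed, and when $\F$ is the pullback of a foliation on a
surface by a dominant rational map.

The foliation is \emph{transversely projective} if $\omega$ is the lower
left entry of a traceless $2\times2$ matrix $A$ of rational one-forms such
that $\nabla=d+A$ is flat. We call $\nabla$ \emph{exceptional} if it
satisfies all of the following conditions:
\begin{itemize}
\item it has regular singularities;
\item its projective monodromy comes from a tautological representation
of a polydisk Shimura orbifold, through a map whose image has dimension at
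least three;
\item the squares of the traces of its monodromy generate a totally real
number field that is contained in no cyclotomic field.
\end{itemize}

\medskip
\noindent\textbf{Theorem B.}
The discrepancy $\Delta(\F)$ is algebraically trivial if $\F$ is
transversely affine, or is a pullback from a surface, or is transversely
projective with a connection that is not exceptional. If the connection is
exceptional, then $\Delta(\F)$ is algebraically equivalent to a cycle with
rational coefficients whose Abel--Jacobi invariant vanishes modulo
torsion.
\medskip

Cerveau, Lins Neto, Loray, Pereira and Touzet~\cite{CLNLPT} conjectured
that every codimension-one foliation on $X$ is transversely projective or
a pullback from a surface. Theorem~B treats exactly these two classes. Our
next result shows that algebraic triviality is the strongest conclusion
possible, on every variety.

\medskip
\noindent\textbf{Theorem C.}
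Every class in $\CH^2(X)_{\alg,\C}$ is the discrepancy of a
codimension-one foliation on $X$. More precisely, as
$f\colon X\dashrightarrow\PP^2$ runs over the dominant rational maps and
$\G$ over the foliations of $\PP^2$, the set of classes $\Delta(f^*\G)$
is equal to $\CH^2(X)_{\alg,\C}$.
\medskip

We do not prove Barbassa's conjecture in full. He observed that it implies
the weak Bloch conjecture \cite{Langer} for flat bundles of rank two on
projective varieties. The exceptional case of Theorem~B is precisely the
quasi-projective form of that problem.

\medskip
\noindent\textbf{Corollary D.}
The following statements are equivalent:
\begin{enumerate}
\item $\Delta(\F)$ is algebraically trivial for every transversely
projective foliation on every smooth projective variety;
\item $c_2(E)$ is algebraically trivial with rational coefficients for
every rank-two bundle $E$ with a flat algebraic connection on a smooth
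quasi-projective variety;
\item statement (2) holds for the tautological bundles on polydisk Shimura
varieties.
\end{enumerate}
\medskip

Theorem~A brings together two known ideas. The coefficient $\BB(\F,Z)$ is a
Godbillon--Vey integral over a small three-sphere; see Brunella and
Perrone~\cite{BrunellaPerrone}. For flat bundles, Bloch and
Esnault~\cite{BlochEsnault} introduced an algebraic Chern--Simons class
whose boundary is the second Chern class modulo algebraic equivalence.
Theorem~B relies on the classification of flat rank-two connections by
Corlette and Simpson~\cite{CorletteSimpson} and by Loray, Pereira and
Touzet~\cite{LPT}. For abelian trace fields we follow the fixed point
method of Maillot and R\"ossler~\cite{MaillotRossler}. The Abel--Jacobi
statement is a counterpart for foliations of Reznikov's
theorem~\cite{Reznikov}, which Iyer and Simpson~\cite{IyerSimpson} extended
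to canonical extensions of flat bundles. We do not use these two results.

Section~2 collects what we need about residues of two-forms and unramified
cohomology. In Section~3 we represent $\Delta(\F)$ by the residues of a
single rational two-form and prove Theorem~A. Section~4 treats transversely
projective foliations and proves Theorem~B and Corollary~D. In Section~5 we
compute the discrepancy of the pullback of a plane foliation and prove
Theorem~C. Section~6 describes what remains of the conjecture.

\section{Foliations, residues and unramified cohomology}

Throughout, $X$ is as in the introduction and $\F$ is a codimension-one
foliation on $X$. A rational form is \emph{regular along} a prime divisor
$D$ if it has no pole at the generic point of $D$. For such a form
$\alpha$, we write $\alpha|_D$ for its pullback to a resolution
$\widetilde D$ of $D$.

\subsection{Godbillon--Vey pairs}

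\begin{definition}
A \emph{pair} for $\F$ is a couple $\p=(\omega,\theta)$ of rational
one-forms such that $\omega$ defines $\F$ and
$d\omega=\theta\wedge\omega$. It is \emph{regular along} $D$ if
$\ord_D\omega=0$ and $\theta$ is regular along $D$. For two pairs
$\p=(\omega,\theta)$ and $\p'=(g\omega,\theta')$, put
\[
  \tau(\p,\p')=\theta'\wedge\theta+(\theta+\theta')\wedge\frac{dg}g .
\]
\end{definition}

\begin{lemma}\label{lem:pairs}
There is a pair regular along any given finite set of prime divisors. For
pairs $\p=(\omega,\theta)$, $\p'=(g\omega,\theta')$ and
$\p''=(g'g\omega,\theta'')$, the form $\theta\wedge d\theta$ is closed, and
\begin{align}
  d\tau(\p,\p')&=\theta'\wedge d\theta'-\theta\wedge d\theta,
  \label{eq:dtau}\\
  \tau(\p,\p')+\tau(\p',\p'')-\tau(\p,\p'')
  &=\frac{dg}g\wedge\frac{dg'}{g'}.\label{eq:cocycle}
\end{align}
\end{lemma}

\begin{proof}
By weak approximation, choose $\omega$ of order zero along the given
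divisors, and a rational vector field $v$ regular along them with
$\omega(v)=1$. Contracting $\omega\wedge d\omega=0$ with $v$ shows that
$\theta=-\iota_vd\omega$ completes $\omega$ to a pair.

For any pair, differentiating $d\omega=\theta\wedge\omega$ gives
$d\theta\wedge\omega=0$. Thus $d\theta$ is divisible by $\omega$, and
$d\theta\wedge d\theta=0$. Put $\ell=dg/g$. Then
$\theta'=\theta+\ell+e$, where $e$ is a rational multiple of $\omega$, and
$\tau(\p,\p')=e\wedge\theta+\theta'\wedge\ell$. Since
$e\wedge d\theta=e\wedge d\theta'=0$, both sides of \eqref{eq:dtau} equal
$\theta\wedge de+\ell\wedge d\theta'$. Write
$\theta''=\theta'+\ell'+e'$ in the same way. The left side of
\eqref{eq:cocycle} is then
$e'\wedge(\theta'-\theta)-(\theta''-\theta')\wedge\ell=\ell\wedge\ell'$.
\end{proof}

In particular, $\gv(\F)$ does not depend on the pair.

\subsection{Residues of two-forms}
Let $(B,p)$ be a germ of a smooth surface, $\Omega$ a meromorphic two-form
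on it, and $C$ a branch of a curve through $p$. We define $\Res_C\Omega$ as
$(2\pi i)^{-2}$ times the integral of $\Omega$ over a thin tube around $C$,
taken above a small loop around $p$ in $C$. The orientation is fixed by
$\Res_{\{x=0\}}\frac{dx}x\wedge\frac{dy}y=1$. We use three standard
properties.
\begin{enumerate}
\item[(R1)] $\Res_C\Omega=0$ if $\Omega$ has no pole along $C$, and
$\sum_C\Res_C\Omega=0$. This is Parshin's reciprocity
law~\cite{Parshin}, and follows from Stokes' theorem on a small sphere.
\item[(R2)] For coprime holomorphic germs $a,b$ and holomorphic $\Omega$,
the sum of $\Res_C(\Omega/ab)$ over the branches of $\{a=0\}$ is the
Grothendieck residue of $\Omega$ with respect to $(a,b)$.
\item[(R3)] If the divisors of meromorphic germs $s,s'$ have no common
branch, then the sum of $\Res_C\bigl(\frac{ds}s\wedge\frac{ds'}{s'}\bigr)$
over the branches of $\dv s$ is $(\dv s\cdot\dv s')_p$.
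\end{enumerate}

Let $Z\subset X$ be an irreducible subvariety of codimension two. A
\emph{slice} at $Z$ is a general surface germ $(B,p)$ transverse to $Z$ at
a general point $p$. The foliation induced on $B$ is generated by a vector
field $a\partial_x+b\partial_y$ with at most an isolated zero. By
\cite{BaumBott} and \cite[Theorem~1.2]{CorreaLourenco},
\begin{equation}\label{eq:bb}
  \BB(\F,Z)=\Res_p\left[\frac{(a_x+b_y)^2\,dx\wedge dy}{a,\,b}\right].
\end{equation}
Both sides are understood to be zero if $Z$ is not in the singular locus.

Now let $D\subset X$ be a prime divisor with local equation $x$ at its
generic point, and let $\iota_D\colon\widetilde D\to X$ be the natural map.

\begin{lemma}\label{lem:residue-form}
Let $\Omega$ be a rational two-form such that $d\Omega$ is regular along
$D$. Then
\[
  \Omega=\frac{dx}x\wedge\kappa+\Omega_0+d\mu
\]
with $\mu$ rational and $\kappa,\Omega_0$ regular along $D$, and the form
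$\kappa|_D$ is closed. The cycle
$R_D(\Omega):=(\iota_D)_*\Res(\kappa|_D)$ is algebraically trivial. Its
coefficient along $Z$ is $\sum_C\Res_C(\Omega|_B)$, where $B$ is a slice at
$Z$ and $C$ runs over the branches of $D\cap B$.
\end{lemma}

\begin{proof}
Complete $x$ to \'etale coordinates at the generic point of $D$. Write
$\Omega=x^{-k}(dx\wedge\kappa+\Omega_1)$ with $k\geq1$, where $\kappa$ and
$\Omega_1$ are regular and do not involve $dx$. The term
$-kx^{-k-1}dx\wedge\Omega_1$ of $d\Omega$ shows that $x$ divides
$\Omega_1$. If $k\geq2$, subtracting $d\bigl(x^{1-k}\kappa/(1-k)\bigr)$
lowers the order of the pole. This gives the decomposition. Then
$\frac{dx}x\wedge d\kappa$ is regular, so $\kappa|_D$ is closed. The
residue divisor of a closed rational one-form on a smooth projective
variety is homologically trivial. Hence $\Res(\kappa|_D)$ has class in
$\Pic^0(\widetilde D)_\C$, and its pushforward is algebraically trivial.

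Above a general point $p\in Z$, the normalization of $D$ is smooth and the
reduced preimage of $Z$ is \'etale over $Z$. The branches of $D\cap B$
correspond to the points above $p$, and they lift to discs transverse to
this preimage. The integral of $\Omega$ over the tube above a loop in $D$
is $2\pi i$ times the integral of $\kappa$ over that loop. This proves the
last assertion.
\end{proof}

We call $\kappa|_D$ a \emph{residue form} of $\Omega$. By the last
assertion, $R_D(\Omega)$ depends only on $\Omega$. A residue form of
$\frac{dg}g\wedge\frac{dg'}{g'}$ is the logarithmic differential of a
rational function on $D$, so
\begin{equation}\label{eq:symbol}
  R_D\Bigl(\frac{dg}g\wedge\frac{dg'}{g'}\Bigr)=0
  \ \ \text{in }\CH^2(X)_\C .
\end{equation}

\subsection{Unramified cohomology}
Let $Y$ be a smooth connected quasi-projective variety and let $\Lambda$ be
$\Q$ or $\C$. Put $H^3(\C(Y);\Lambda)=\varinjlim_UH^3(U;\Lambda)$, where
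$U$ runs over the dense Zariski open subsets. For $\Lambda=\C$ this agrees
with the definition in the introduction, by the algebraic de Rham theorem.
Pullback by a dominant generically finite map is injective on these groups,
because of the transfer.

We recall the following results of Bloch and Ogus~\cite{BlochOgus}. Let
$H^3_\nr(Y;\Lambda)$ be the space of global sections of the Zariski sheaf
associated with $U\mapsto H^3(U;\Lambda)$. It is contravariant for all
morphisms of smooth varieties. It injects into $H^3(\C(Y);\Lambda)$, and
its image consists of the classes that extend to some
$u\in H^3(Y\setminus T;\Lambda)$, with $T$ closed of codimension two. The
boundary of $u$ in $H^4_T(Y;\Lambda)$ is a cycle supported on $T$. This
defines the map $\partial$ in an exact sequence
\begin{equation}\label{eq:BO}
  H^3(Y;\Lambda)\longrightarrow H^3_\nr(Y;\Lambda)
  \xrightarrow{\ \partial\ }
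  \CH^2(Y)_\Lambda/\CH^2(Y)_{\alg,\Lambda}
  \longrightarrow H^4(Y;\Lambda).
\end{equation}
The description of the third term rests on the fact that a codimension-two
cycle is algebraically trivial exactly when its Borel--Moore class vanishes
on some divisor containing it. For open $Y$ this follows from the
projective case by taking closures and subtracting a cycle supported at
infinity. Below, a sign $\pm$ depends only on orientation conventions and
plays no role.

\section{The Chow discrepancy and the Godbillon--Vey class}

\subsection{A cycle representing the discrepancy}
We first put \eqref{eq:bb} in a form that does not refer to coordinates.

\begin{lemma}\label{lem:local}
Let $(B,p)$ be a slice at $Z$, and let $\omega_0$ be a holomorphic one-form
with at most an isolated zero defining $\F|_B$. Let $\vartheta$ be a
meromorphic solution of $d\omega_0=\vartheta\wedge\omega_0$. For each
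branch $C$ through $p$, let $\vartheta_C$ be a meromorphic solution without
a pole along $C$. Then
\[
  \BB(\F,Z)=\sum_C\Res_C(\vartheta\wedge\vartheta_C).
\]
\end{lemma}

\begin{proof}
The difference of two solutions is a multiple of $\omega_0$, so the wedge
product of two such differences is zero. If $\vartheta_C+e$ is another
choice for $\vartheta_C$, then $\vartheta\wedge e=\vartheta_C\wedge e$ has
no pole along $C$. If $\vartheta+e$ is another choice for $\vartheta$, then
$e\wedge\vartheta_C=e\wedge\vartheta$ does not depend on $C$. By (R1), the
sum is therefore independent of all choices.

If $\omega_0(p)\neq0$, there is a holomorphic solution and both sides
vanish. Otherwise write $\omega_0=a\,dy-b\,dx$ and $t=a_x+b_y$. Take
$\vartheta=t\,dx/a$. Take $\vartheta_C=t\,dy/b$ for the branches of
$\{a=0\}$, and $\vartheta_C=\vartheta$ for all others. The result follows
from (R2) and \eqref{eq:bb}.
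\end{proof}

Fix a pair $\p=(\omega,\theta)$ and a reduced divisor $H$ such that $\p$ is
regular along every prime divisor not contained in $H$. Choose a second
pair $\p'=(\omega',\theta')$ regular along the components of $H$. Let $H'$
be the union of the prime divisors along which $\p'$ is not regular. Then
$H$ and $H'$ have no common component, and $\tau=\tau(\p,\p')$ has its
poles in $H\cup H'$. Both $\dv\omega$ and $\dv\omega'$ represent
$-c_1(N_\F)$, and they meet properly. Hence $\Delta(\F)$ is represented by
the cycle
\[
  \Gamma=\dv\omega\cdot\dv\omega'-\sum_Z\BB(\F,Z)\,Z .
\]

\begin{proposition}\label{prop:cycle}
Let $Z\subset X$ be irreducible of codimension two and let $B$ be a slice
at $Z$. The coefficient of $Z$ in $\Gamma$ is
$\sum_{C\subset H\cap B}\Res_C(\tau|_B)$.
\end{proposition}

\begin{proof}
Near $p$ write $\omega=s\omega_0$ and $\omega'=s'\omega_0$, where
$\omega_0$ is holomorphic without divisorial zeros, and restrict everything
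to $B$. The forms $\vartheta=\theta-ds/s$ and
$\vartheta'=\theta'-ds'/s'$ solve the equation of Lemma~\ref{lem:local}.
Their poles lie in $H$ and in $H'$, respectively. Since
$\omega'=(s'/s)\,\omega$, expanding the products gives
\[
  \vartheta\wedge\vartheta'+\tau
  =\frac{ds}s\wedge\frac{ds'}{s'}
   -\theta\wedge\frac{ds}s+\theta'\wedge\frac{ds'}{s'} .
\]
Sum the residues over the branches of $H\cap B$. The first term on the
left contributes $\BB(\F,Z)$. This is Lemma~\ref{lem:local}, with
$\vartheta_C=\vartheta'$ for $C\subset H$ and $\vartheta_C=\vartheta$
otherwise. By (R3), the first term on the right contributes the coefficient
of $Z$ in $\dv\omega\cdot\dv\omega'$. The second term on the right has all
its poles in $H$, and the third has no pole along $H$. Both contribute zero
by (R1).
\end{proof}

\subsection{The discrepancy formula}
Theorem~A is the combination of the next two results.

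\begin{theorem}\label{thm:boundary}
The class $\gv(\F)$ belongs to $H^3_\nr(X;\C)$, and
$\partial\gv(\F)=\pm\Delta(\F)$ modulo algebraic equivalence. In
particular, $\Delta(\F)$ is algebraically trivial if and only if $\gv(\F)$
comes from $H^3(X;\C)$.
\end{theorem}

\begin{proof}
Put $T=H\cap H'$, and cover $X\setminus T$ by $X\setminus H$ and
$X\setminus H'$. By \eqref{eq:dtau}, the triple
\[
  (2\pi i)^{-2}\bigl(\theta\wedge d\theta,\ \theta'\wedge d\theta',\
  \tau\bigr)
\]
is a \v Cech--de Rham cocycle for this cover. Its class
$u\in H^3(X\setminus T;\C)$ extends $\gv(\F)$.

The coefficient of $Z$ in the boundary of $u$ is the integral of $u$ over a
small sphere $S^3$ in a slice $B$ at $Z$. Let $N$ be a thin tubular
neighborhood of the link $H\cap S^3$. Holomorphic three-forms restrict to
zero on $B$, so
\[
  \int_{S^3}u=\pm\frac1{(2\pi i)^2}\int_{\partial N}\tau
  =\pm\sum_{C\subset H\cap B}\Res_C(\tau|_B).
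\]
By Proposition~\ref{prop:cycle}, the boundary of $u$ is $\pm\Gamma$. The
last assertion follows from \eqref{eq:BO}.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\p=(\omega,\theta)$ be a pair with $\theta\wedge d\theta=d\beta$ for a
rational two-form $\beta$. For each prime divisor $D$, let $\p_D$ be any
pair regular along $D$. Then
\[
  \Delta(\F)=\sum_DR_D\bigl(\beta+\tau(\p,\p_D)\bigr)
  \ \ \text{in }\CH^2(X)_\C .
\]
Each term is algebraically trivial, and all but finitely many vanish.
\end{theorem}

Thus the form $\kappa_D$ of Theorem~A is a residue form of
$\beta+\tau(\p,\p_D)$.

\begin{proof}
Write $\p_D=(\omega_D,\theta_D)$. The differential of
$\beta+\tau(\p,\p_D)$ is $\theta_D\wedge d\theta_D$, so
Lemma~\ref{lem:residue-form} applies. For two pairs regular along $D$, the
form $\tau$ is regular along $D$. By \eqref{eq:cocycle} and
\eqref{eq:symbol}, the Chow class of the term indexed by $D$ is therefore
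independent of $\p_D$.

Choose $H$ as above and large enough to contain the poles of $\beta$, and
then choose $\p'$. For $D\not\subset H$ take $\p_D=\p$, which gives a zero
term. For $D\subset H$ take $\p_D=\p'$. On every slice we have
$\sum_{C\subset H\cap B}\Res_C(\beta|_B)=0$ by (R1). Hence
Proposition~\ref{prop:cycle} and Lemma~\ref{lem:residue-form} give the
equality of cycles $\Gamma=\sum_{D\subset H}R_D(\beta+\tau)$.
\end{proof}

\begin{corollary}\label{cor:affine}
If $\F$ is transversely affine or is a pullback from a surface, then
$\Delta(\F)$ is algebraically trivial.
\end{corollary}

\begin{proof}
Choose $\theta$ closed in the first case, and pull back a pair from the
surface in the second. In both cases $\theta\wedge d\theta=0$.
\end{proof}

\begin{example}
Let $\F$ be defined by a closed rational one-form $\eta$, and take
$\p=(\eta,0)$ and $\beta=0$. Only divisors with $k=\ord_D\eta\neq0$
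contribute. For $\omega_D=x^{-k}\eta$, the form
$d\omega_D=-k\frac{dx}x\wedge\omega_D$ is regular along $D$. Hence
$\omega_D=u\,dx+x\alpha$ with $u$ a unit and $\alpha$ regular. We may take
$\theta_D=k\alpha/u$, and then $\kappa_D=k^2(\alpha/u)|_D$.

Closedness of $\eta$ gives $(k+1)\alpha|_D=du|_D$. If $k\neq-1$, then
$\kappa_D$ is a constant multiple of $du/u$ and contributes zero. If
$k=-1$, we may take $u=\lambda_D:=\Res_D\eta$ and
$\alpha=\eta-\lambda_D\,dx/x$. The contribution is then
$\lambda_D^{-1}\Res(\eta)\cdot[D]$. Therefore
\[
  \Delta(\F)=\Res(\eta)\cdot\sum_{\ord_D\eta=-1}\lambda_D^{-1}[D],
\]
which is \cite[Theorem~B]{Barbassa}.
\end{example}

\begin{remark}
Whenever $\Delta(\F)$ is algebraically trivial, the Baum--Bott formula for
$\F$ holds modulo algebraic equivalence for every characteristic polynomial
of degree $2\leq d\leq n$. Indeed, for the representatives constructed in
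\cite[Theorem~3.6 and Section~4]{Barbassa}, the discrepancy of $c_1^d$ is
$c_1(N_\F)^{d-2}\Delta(\F)$, and that of every other monomial is zero.
\end{remark}

\section{Transversely projective foliations}

\subsection{The algebraic Chern--Simons class}
We recall the class introduced by Bloch and Esnault~\cite{BlochEsnault}.
We include proofs because we need it on open varieties.

Let $E$ be a vector bundle of rank $r$ with a flat algebraic connection on
a smooth connected quasi-projective variety $Y$. In a local frame the
connection is $d+A$, and $\tr A^3$ is closed. A change of frame $g$ adds to
it the form
\[
  \tr(dg\,g^{-1})^3-3\,d\tr(A\wedge dg\,g^{-1}).
\]
The first term vanishes when $g$ is triangular, and every invertible matrix
over a local ring is a product of triangular ones. Thus the local classes
glue to an element
\[
  w(E)=-\frac1{6(2\pi i)^2}\,[\tr A^3]\ \in\ H^3_\nr(Y;\C).
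\]
This class commutes with pullback and is additive in exact sequences. Since
$\tr A^2=0$, it is unchanged by tensoring with a flat line bundle, and
$w(E\otimes E)=2r\,w(E)$.

Suppose that $\F$ is transversely projective, with connection
\[
  \nabla=d+A,\qquad
  A=\begin{pmatrix}\alpha&\nu\\ \omega&-\alpha\end{pmatrix}.
\]
Flatness gives $d\omega=2\alpha\wedge\omega$ and
$d\alpha=-\nu\wedge\omega$. For $\theta=2\alpha$ we find
$\theta\wedge d\theta=-4\,\alpha\wedge\nu\wedge\omega$, while
$\tr A^3=6\,\alpha\wedge\nu\wedge\omega$. Therefore
\begin{equation}\label{eq:gvw}
  \gv(\F)=4\,w(\nabla)\ \ \text{in }H^3(\C(X);\C).
\end{equation}

We write $F^\bullet$ for the Hodge filtration.

\begin{lemma}\label{lem:w}
We have $\partial w(E)=\pm\ch_2(E)$ modulo algebraic equivalence. If
$H^3(Y;\Q)=0$, then every point of $Y$ has a Zariski neighborhood $V$ on
which $w(E)$ is represented by a class in $H^3(V;\Q)\cap F^2$.
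\end{lemma}

\begin{proof}
Choose a frame of $E$ on $V=Y\setminus D$, where $D$ is a divisor missing
the given point. Let $v\in H^3(V;\C)$ be the resulting representative of
$w(E)$. The frame localizes $\ch_2(E)$ to a class in $H^4_D(Y;\Q)$. In the
relative de Rham complex, this class is represented by the Chern--Weil form
of the connection together with its transgression to the frame. The former
is zero and the latter represents $v$. So the localized class is, up to
sign, the boundary of $v$.

For large $m$ the frame extends to a map $\OO_Y(-mD)^r\to E$. The relative
$K$-class of the framed bundle is the difference of the classes of this
complex and of $\OO_Y(-mD)^r\to\OO_Y^r$. By
\cite[\S~18.1 and Example~19.2.6]{Fulton}, the localized class is therefore
the class of a rational cycle $\gamma$ on $D$ which represents $\ch_2(E)$
on $Y$.

Let $T$ be the support of $\gamma$. Since $\gamma$ is homologically trivial
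on $Y$, there is $u\in H^3(Y\setminus T;\C)$ with boundary $\pm\gamma$,
with the sign chosen so that $u|_V$ and $v$ have the same boundary. After
adding a class from $H^3(Y;\C)$, we have $u|_V=v$. This proves the first
assertion. If $H^3(Y;\Q)=0$, the boundary map embeds the mixed Hodge
structure $H^3(Y\setminus T;\Q)$ in $H^4_T(Y;\Q)$, which is a sum of copies
of $\Q(-2)$. Hence $u$ is rational and lies in $F^2$.
\end{proof}

\subsection{Polydisk Shimura varieties}
We follow \cite[\S~9]{CorletteSimpson}. Let $L_0$ be a totally real number
field and $L$ a totally imaginary quadratic extension of $L_0$. Let $P$ be
a projective $\OO_L$-module of rank two with a nondegenerate skew-Hermitian
form $\Phi$ that is indefinite at exactly $e\geq1$ real places of $L_0$.
The group $U(P,\Phi)$ acts on the polydisk $\mathbb D^e$, and the quotient
is a \emph{polydisk Shimura orbifold}. Its \emph{tautological
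representations} are the actions on $P\otimes_\sigma\C$, for the embeddings
$\sigma\colon L\to\C$.

The principal congruence subgroup $G$ of level three in $SU(P,\Phi)$ is
torsion-free and has finite index in $U(P,\Phi)$. We call the smooth
quasi-projective variety $M=G\backslash\mathbb D^e$ a \emph{polydisk
Shimura variety}. Let $V_\sigma$ be the flat algebraic bundle on $M$ with
regular singularities and monodromy $P\otimes_\sigma\C$. It has trivial
determinant, so it is self-dual. There is an abelian scheme
$\mathcal A\to M$ with an action of $\OO_L$ such that
$H^1_{\mathrm{dR}}(\mathcal A/M)=\bigoplus_\sigma V_\sigma$, where $\OO_L$
acts on $V_\sigma$ through $\sigma$.

\begin{lemma}\label{lem:enlarge}
There is a morphism $j\colon M\to M'$ to a polydisk Shimura variety with
$H^3(M';\Q)=0$ such that each $V_\sigma$ is the pullback of a tautological
bundle on $M'$.
\end{lemma}

\begin{proof}
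Extend scalars from $L_0$ to a totally real extension of degree four. We
obtain a group $G'\supset G$ acting on $\mathbb D^{4e}$. The diagonal map
$\mathbb D^e\to\mathbb D^{4e}$ induces a holomorphic map $j$, which is
algebraic by \cite{Borel}. We have $j^*V_{\sigma'}\simeq V_\sigma$ whenever
$\sigma'$ extends $\sigma$.

The lattice $G'$ is irreducible. It is either cocompact or a congruence
group commensurable with a Hilbert modular group. In both cases the
rational cohomology of $M'$ vanishes in odd degrees smaller than $\dim M'$;
see \cite{MatsushimaShimura} and \cite[Chapter~III, \S~6]{Freitag}. Since
$\dim M'\geq4$, the result follows.
\end{proof}

Let $L_1\subset L_0$ be the largest subfield that is abelian over $\Q$. The
next lemma is an application of the method of \cite{MaillotRossler}.

\begin{lemma}\label{lem:abelian}
For every embedding $\varsigma\colon L_1\to\C$,
\[
  \sum_{\sigma|_{L_1}=\varsigma}\ch_2(V_\sigma)=0
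  \ \ \text{in }\CH^2(M)_\C .
\]
\end{lemma}

\begin{proof}
Embed $L_1$ in $\Q(\zeta_m)$ with $m\geq3$, and form the abelian scheme
$\mathcal B=\mathcal A\otimes_{\OO_{L_1}}\Z[\zeta_m]$. Let $g$ be its
automorphism given by $\zeta_m$, and put $\zeta=\exp(2\pi i/m)$. For
$a\in(\Z/m)^\times$, let $H_a$ be the summand of
$H^1_{\mathrm{dR}}(\mathcal B/M)$ on which $g$ acts by $\zeta^a$. It is the
direct sum of the $V_\sigma$ for which $\sigma|_{L_1}$ is induced by
$\zeta_m\mapsto\zeta^a$. Since $L_1$ is totally real, $H_a\simeq H_{-a}$.
We must show that $\ch_2(H_a)=0$.

For $k\in(\Z/m)^\times$, the fixed scheme of $g^k$ is finite and \'etale
over $M$. The equivariant Gauss--Bonnet formula
\cite[\S~4]{MaillotRossler} says that the $g^k$-equivariant Chern character
of $\sum_i(-1)^iH^i_{\mathrm{dR}}(\mathcal B/M)$ in $\CH^*(M)_\C$ equals
the degree of this fixed scheme. Since
$H^i_{\mathrm{dR}}=\bigwedge^iH^1_{\mathrm{dR}}$, this character is
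$\prod_a\prod_j\bigl(1-\zeta^{ak}\exp x_{a,j}\bigr)$, where the $x_{a,j}$
are the Chern roots of $H_a$. The degree-two part of its logarithm gives
\[
  \sum_a\frac{\ch_2(H_a)}{\sin^2(\pi ak/m)}=0 .
\]
Multiply by $\chi(k)$, for an even Dirichlet character $\chi$ modulo $m$,
and sum over $k$. Since
\[
  \sum_k\frac{\chi(k)}{\sin^2(\pi k/m)}=\frac{2m^2}{\pi^2}L(2,\chi)\neq0,
\]
we obtain $\sum_a\overline\chi(a)\ch_2(H_a)=0$. The same holds for odd
$\chi$, because $H_a\simeq H_{-a}$. Fourier inversion finishes the proof.
\end{proof}

\subsection{Proof of Theorem B and Corollary D}
We use the following classification.

\begin{theorem}[Loray--Pereira--Touzet {\cite[Theorem~E]{LPT}}]
\label{thm:LPT}
Let $\nabla$ be a flat meromorphic $\mathfrak{sl}_2$-connection on $X$. At
least one of the following holds. In \textup{(1)} and \textup{(2)},
connections are taken up to rational changes of frame and twists by flat
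connections of rank one.
\begin{enumerate}
\item After a generically finite pullback, $\nabla$ has a diagonal or
strictly triangular matrix.
\item $\nabla$ is the pullback of a connection on a curve.
\item $\nabla$ has regular singularities, and its projective monodromy is
the pullback of a tautological representation by a rational map to a
polydisk Shimura orbifold.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:hodge}
Let $\F$ be transversely projective with connection $\nabla$. Then
$\gv(\F)$ is represented by a class in $H^3(U;\Q)\cap F^2$ on some dense
Zariski open set $U\subset X$. If $\nabla$ is not exceptional, then
$\gv(\F)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:gvw} it suffices to study $w(\nabla)$. In cases (1) and (2) of
Theorem~\ref{thm:LPT}, the matrix obtained satisfies $\tr A^3=0$, so
$w(\nabla)=0$.

In case (3), there are a connected finite \'etale cover $U'\to U$ of a
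dense open subset of $X$ and a morphism $f\colon U'\to M$ such that
$\nabla|_{U'}$ and $f^*V_\sigma$ have the same projective monodromy. Their
monodromies differ by a character of order at most two, which we remove by
a further cover. Both connections have regular singularities, so they are
isomorphic by \cite{Deligne70}. Thus
\begin{equation}\label{eq:modular}
  w(\nabla)|_{U'}=f^*w(V_\sigma).
\end{equation}
By Lemma~\ref{lem:enlarge}, we may replace $M$ by $M'$ and assume that
$H^3(M;\Q)=0$. Apply Lemma~\ref{lem:w} at a point of $f(U')$, pull back to
$U'$, shrink $U$, and take the transfer. This proves the first assertion.

The squares of the traces of the monodromy of $\nabla$ are of the form
$\sigma\bigl((\tr g)^2/\det g\bigr)$ with $g\in U(P,\Phi)$. They lie in the
totally real field $\sigma(L_0)$. So if $\nabla$ is not exceptional, then
either $\dim f(U')\leq2$, or these squares lie in a cyclotomic field. In
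the first case $f^*$ kills all three-forms, and $w(\nabla)=0$.

In the second case, $(\tr g)^2\in L_1$ for every $g$ in the image of
$\pi_1(U')$ in $G$. Let $\sigma'$ agree with $\sigma$ on $L_1$. The
monodromies of $f^*V_{\sigma'}^{\otimes2}$ and $f^*V_\sigma^{\otimes2}$
then have the same character. By regularity these two connections have the
same composition factors, so $4f^*w(V_{\sigma'})=4f^*w(V_\sigma)$. On the
other hand, $\partial$ is injective on $H^3_\nr(M;\C)$ by \eqref{eq:BO}.
Lemmas~\ref{lem:w} and~\ref{lem:abelian} therefore show that the sum of the
classes $w(V_{\sigma'})$ over all such $\sigma'$ is zero. Hence
$f^*w(V_\sigma)=0$, and $w(\nabla)=0$.
\end{proof}

\begin{corollary}\label{cor:iff}
For a transversely projective foliation, $\Delta(\F)$ is algebraically
trivial if and only if $\gv(\F)=0$.
\end{corollary}

\begin{proof}
The image of $H^3(X;\Q)$ in $H^3(U;\Q)$ is a pure Hodge structure of weight
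three, so it contains no nonzero rational class in $F^2$. Now apply
Theorem~\ref{thm:boundary} and Proposition~\ref{prop:hodge}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Corollary~\ref{cor:affine},
Proposition~\ref{prop:hodge} and Theorem~\ref{thm:boundary}.

For the second, the class $\gv(\F)$ is rational and unramified. It
therefore extends to some $u\in H^3(X\setminus T;\Q)$ with $T$ of
codimension two. The boundary $\gamma$ of $u$ is a homologically trivial
cycle with rational coefficients. By Theorem~\ref{thm:boundary}, it is
algebraically equivalent to $\pm\Delta(\F)$. Choose
$u_F\in F^2H^3(X\setminus T;\C)$ with boundary $\gamma$. Then
$u-u_F\in H^3(X;\C)$, and up to sign its class in
\[
  H^3(X;\C)/\bigl(F^2+H^3(X;\Q)\bigr)
\]
is the Abel--Jacobi invariant of $\gamma$.

By Proposition~\ref{prop:hodge}, there is a divisor
$\bigcup_jD_j\supset T$ with complement $U$ such that $u|_U\in F^2$.
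Strictness of the Hodge filtration gives
\[
  u-u_F\in F^2H^3(X;\C)+\ker\bigl(H^3(X;\C)\to H^3(U;\C)\bigr).
\]
The kernel is $\sum_j(\iota_{D_j})_*H^1(\widetilde D_j;\C)$ by
\cite[Corollaire~8.2.8]{Deligne74}. Hence $\gamma$ has the same
Abel--Jacobi invariant as some
$\gamma'\in\sum_j(\iota_{D_j})_*\Pic^0(\widetilde D_j)_\Q$. The cycle
$\pm(\gamma-\gamma')$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary D]
Assume (1), and let $E$ be flat of rank two on $Y$. Let $A$ be the
traceless part of its connection matrix in a rational frame. Let
$\overline Y$ be a smooth projective compactification of $Y$. On
$\overline Y\times\PP^1$, with coordinate $z$ on $\PP^1$, change the frame
by $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$. The lower
left entry of $A$ becomes $dz+\omega-2z\alpha-z^2\nu$. It defines a
transversely projective foliation whose Godbillon--Vey class is the
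pullback of $4w(E)$. By Corollary~\ref{cor:iff}, this pullback vanishes in
$H^3_\nr(Y\times\PP^1;\C)$. Restricting to a section gives $w(E)=0$, so
$\ch_2(E)$ is algebraically trivial by Lemma~\ref{lem:w}. The divisor class
$c_1(E)$ vanishes in $H^2(Y;\Q)$, so it is algebraically trivial with
rational coefficients. This proves (2).

Clearly (2) implies (3). Assume (3). If $H^3(M;\Q)=0$, then
Lemma~\ref{lem:w} and \eqref{eq:BO} give $w(V_\sigma)=0$. By
\eqref{eq:modular}, $\gv(\F)$ then vanishes in all three cases of
Theorem~\ref{thm:LPT}. This proves (1).
\end{proof}

\section{The set of discrepancies}

\subsection{Pullbacks of plane foliations}
Let $D\subset X$ be a prime divisor with a dominant rational map to a curve
$C$. Choose the resolution $\widetilde D$ so that this map gives a morphism
$h\colon\widetilde D\to\widetilde C$ to the smooth projective model of $C$.
For $\delta\in\Pic^0(\widetilde C)_\C$, put
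\[
  D[\delta]=(\iota_D)_*h^*\delta\ \in\ \CH^2(X)_{\alg,\C}.
\]

Let $\G$ be a foliation of $\PP^2$ and let $C$ be an irreducible invariant
curve, with local equation $z$ at its generic point. Then $\G$ is defined
by a form $dz+z\alpha$ with $\alpha$ regular along $C$. We define the
\emph{Camacho--Sad class}
\[
  \cs(C)=-\Res(\alpha|_C)\ \in\ \Pic^0(\widetilde C)_\C .
\]
It does not depend on $z$, since another choice changes $\alpha|_C$ by a
logarithmic differential. For smooth $C$, it is the divisor of
Camacho--Sad indices minus the class of the normal bundle.

\begin{proposition}\label{prop:pullback}
Let $f\colon X\dashrightarrow\PP^2$ be dominant. Then
\[
  \Delta(f^*\G)=\sum_D\Bigl(m_D-\frac1{m_D}\Bigr)D[\cs(C_D)].
\]
The sum runs over the prime divisors $D\subset X$ that dominate a
$\G$-invariant curve $C_D\subset\PP^2$, and $m_D$ is the multiplicity of
$D$ in $f^*C_D$.
\end{proposition}

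\begin{proof}
We regard $\C(\PP^2)$ as a subfield of $\C(X)$. Apply
Theorem~\ref{thm:formula} with $\beta=0$ to a pair $\p$ for $\G$. If a
prime divisor $D$ dominates $\PP^2$, then $\p$ is regular along $D$, and
$D$ contributes zero.

Otherwise $\ord_D$ is nontrivial on $\C(\PP^2)$. By Abhyankar's inequality,
the residue field of its restriction has transcendence degree one. The
restriction is therefore $m\ord_C$ for some $m=m_D\geq1$ and some curve $C$
on a blow-up of $\PP^2$; see \cite[Lemma~2.45]{KollarMori}. For each such
$C$, fix a pair $\p_C=(\omega_C,\theta_C)$ for $\G$ that is regular along
$C$, taking $\p_C=\p$ whenever possible. By \eqref{eq:cocycle} and
\eqref{eq:symbol}, the contribution of $D$ is
\begin{equation}\label{eq:two-terms}
  R_D\bigl(\tau(\p,\p_C)\bigr)+R_D\bigl(\tau(\p_C,\p_D)\bigr).
\end{equation}

We begin with the second term. If $C$ is not invariant, then $\omega_C$
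restricts to a nonzero form on $D$. So $\p_C$ is regular along $D$ and the
term vanishes. If $C$ is invariant, we may take $\omega_C=dz+z\alpha$.
Reducing $d\omega_C=\theta_C\wedge\omega_C$ modulo $z$ gives
$\theta_C|_C=-\alpha|_C$. Write $z=ux^m$, where $x$ is a local equation of
$D$ and $u$ is a unit, and take
\[
  \omega_D=\frac x{mz}\,\omega_C=dx+x\alpha',
  \qquad \alpha'=\frac1m\Bigl(\alpha+\frac{du}u\Bigr).
\]
As before, $\theta_D|_D=-\alpha'|_D$. The factor $x/mz$ has order $1-m$
along $D$. Hence $\tau(\p_C,\p_D)$ has the residue form
\[
  (m-1)(\theta_C+\theta_D)|_D
  =-\Bigl(m-\frac1m\Bigr)\alpha|_D-\frac{m-1}m\,\frac{du}u\Big|_D .
\]
The second term of \eqref{eq:two-terms} is therefore $(m-1/m)D[\cs(C)]$.

The first term is $m\,D[\delta_C]$, where $\delta_C$ is the residue divisor
of a residue form of $\tau(\p,\p_C)$ along $C$. If $C$ is exceptional over
$\PP^2$, it is rational and both terms vanish. It remains to show that
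\begin{equation}\label{eq:fibres}
  \sum_{D\text{ dominating }C}m_D\,D[\delta]=0
\end{equation}
for every irreducible curve $C\subset\PP^2$ and every
$\delta\in\Pic^0(\widetilde C)_\C$.

Resolve $f$ by a birational morphism $\pi\colon Y\to X$ with $Y$ smooth and
projective, and put $h=f\circ\pi$. For general $c\in C$ we have
$h^*[c]=\sum_Em_E[E_c]$. Here $E$ runs over the components of $h^*C$ that
dominate $C$, and $E_c$ is the fiber of $E$ over $c$. Represent $\delta$ by
a divisor supported at general points. Its class in $\CH^2(\PP^2)_\C$ is
zero, so $\sum_Em_EE[\delta]=0$ on $Y$. If $E$ is $\pi$-exceptional, then
$\pi_*E[\delta]$ is an $(n-2)$-cycle of degree zero on the irreducible
variety $\pi(E)$ of dimension at most $n-2$. Hence it vanishes. Applying
$\pi_*$ gives \eqref{eq:fibres}.
\end{proof}

\subsection{Proof of Theorem C}
To use Proposition~\ref{prop:pullback}, we first write a given class in
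terms of divisors that map to curves. We then construct a map to the plane
that ramifies along these divisors.

\begin{lemma}\label{lem:moving}
Every $\gamma\in\CH^2(X)_{\alg,\C}$ can be written as
$\sum_{i=1}^rD_i[\delta_i]$, where the $D_i$ are distinct prime divisors
with dominant rational maps $h_i\colon D_i\dashrightarrow C_i$ to curves
and $\delta_i\in\Pic^0(\widetilde C_i)_\C$.
\end{lemma}

\begin{proof}
By definition, $\gamma$ is a sum of classes $\Xi_*\delta$, where $C$ is a
smooth projective curve, $\Xi\in\CH^2(C\times X)$ and
$\delta\in\Pic^0(C)_\C$. The space $\CH^2(C\times X)_\Q$ is spanned by the
classes $\ch_2(E)=\frac12c_2(\det E\oplus\det E)-c_2(E)$, and hence by
second Chern classes of vector bundles. Moreover, $c_2(E)$ is a linear
combination of the classes $c_2(E(k))$ for large $k$, since these are
polynomial in $k$. We may thus assume that $\Xi=c_2(E)$, where $E$ has rank
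$\rho\geq2$ and $H^0(E)\to E_p\oplus E_q$ is surjective for all $p\neq q$.

Let $W$ be the locus where $\rho-1$ general sections of $E$ are linearly
dependent. It is empty or reduced of pure dimension $n-1$, and it
represents $c_2(E)$. Degeneracy at two distinct points imposes four
conditions on the sections. Hence
\[
  \dim\{(c,c',x): c\neq c',\ (c,x)\in W,\ (c',x)\in W\}\leq n-2 .
\]
It follows that the components of $W$ map birationally onto distinct
divisors of $X$. For general sections, none of these divisors belongs to a
finite set given in advance. A component that does not dominate $C$ acts
trivially on $\delta$. Every other component sends $\delta$ to $D[\delta]$,
where $D$ is its image. Treating the summands $\Xi_*\delta$ one after
another proves the lemma.
\end{proof}

Suppose that $r\geq1$. Replace the $C_i$ by birational models that are
distinct curves in the affine plane, and let $Q$ be a reduced equation of
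their union.

\begin{lemma}\label{lem:map}
There is a dominant map $f\colon X\dashrightarrow\PP^2$ that restricts to
$h_i$ on $D_i$ and satisfies $m_{D_i}=2$, and such that $m_D=1$ for every
other prime divisor $D$ dominating one of the $C_i$.
\end{lemma}

\begin{proof}
Lift the two coordinates of $h_i$ to elements $x,y$ of $\OO_{X,D_i}$. Then
$Q(x,y)$ lies in the maximal ideal, and one of the partial derivatives of
$Q$ is a unit at $(x,y)$. Correcting the corresponding coordinate, we can
arrange that $\ord_{D_i}Q(x,y)=2$. By weak approximation, a single couple
$x,y\in\C(X)$ has these properties for all $i$.

Choose $s\in\C(X)$ of order three along each $D_i$, and of order zero along
every other prime divisor on which $Q(x,y)$ vanishes. For general
$(a,b)\in\C^2$, put
\[
  f=(x+as,\ y+bs).
\]
This map still restricts to $h_i$ and satisfies $\ord_{D_i}Q(f)=2$. The
closure of its image is irreducible and strictly contains $C_1$, so $f$ is
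dominant.

Let $D$ be a prime divisor different from the $D_i$. There are finitely
many such $D$ along which $x$, $y$ or $s$ has a pole. For general $(a,b)$,
the map $f$ sends each of them into the line at infinity. If $x,y$ are
regular along $D$ and $s$ vanishes on $D$, then $Q(f)|_D=Q(x,y)|_D\neq0$.
In neither case does $D$ dominate one of the $C_i$.

Every remaining $D$ meets the open set $V$ on which $x,y,s$ are regular and
$s\neq0$. The map $V\times\C^2\to\C^2$ given by $(x+as,y+bs)$ is smooth, so
the preimage of the smooth locus of $\{Q=0\}$ is smooth. By generic
smoothness, so is its fiber over a general $(a,b)$. Hence $m_D=1$ whenever
$D$ dominates one of the $C_i$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Every $\Delta(f^*\G)$ is algebraically trivial by
Corollary~\ref{cor:affine}. Conversely, let
$\gamma\in\CH^2(X)_{\alg,\C}$. If $\gamma=0$, take any $f$ and let $\G$ be
a pencil of lines. Its invariant curves are rational, so
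Proposition~\ref{prop:pullback} gives $\Delta(f^*\G)=0$.

Otherwise write $\gamma=\sum_iD_i[\delta_i]$ as in Lemma~\ref{lem:moving},
and take $f$ as in Lemma~\ref{lem:map}. By generic smoothness, only
finitely many plane curves are dominated by a prime divisor $D$ with
$m_D>1$. Let $C'_1,\dots,C'_t$ be those that differ from the $C_i$.

Since $\delta_i$ has degree zero, there is a rational one-form $\alpha_i$
on $\widetilde C_i$ whose residue divisor has class $-\frac23\delta_i$. We
choose a rational one-form $\omega=dQ+Q\alpha$ on $\PP^2$ with two
properties:
\begin{itemize}
\item $\alpha$ is regular along each $C_i$ and restricts to $\alpha_i$;
\item $\omega$ is regular along each $C'_j$ and restricts to a nonzero form.
\end{itemize}
These are nonempty open conditions on $\omega$ at finitely many distinct
valuations, so weak approximation provides such a form. Let $\G$ be the
foliation that it defines. No $C'_j$ is invariant, and each $C_i$ is
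invariant with $\cs(C_i)=\frac23\delta_i$.
Proposition~\ref{prop:pullback} gives
\[
  \Delta(f^*\G)=\sum_i\Bigl(2-\frac12\Bigr)\frac23\,D_i[\delta_i]=\gamma .
  \qedhere
\]
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}
If $\Delta(\F)=0$ for every codimension-one foliation on $X$, then
$\CH^2(X)_{\alg,\C}=0$. Suppose that $\CH_0(X)$ is supported on a surface,
as happens for surfaces and for uniruled threefolds. Then the discrepancies
on $X$ are exactly the homologically trivial classes in $\CH^2(X)_\C$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~C. Under the hypothesis of the
second, homological and algebraic equivalence agree in codimension two
\cite[Theorem~1]{BlochSrinivas}. The result then follows from Theorem~C and
the Baum--Bott formula.
\end{proof}

\begin{example}
Let $X$ be a K3 surface or a smooth cubic threefold. Since
$h^1(X,\OO_X)=0$, every foliation defined by a closed rational one-form has
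zero discrepancy \cite[Corollary~C]{Barbassa}. On the other hand,
$\CH^2(X)_{\alg,\C}\neq0$ by \cite{Mumford} and \cite{ClemensGriffiths}. By
Theorem~C, each of its elements is the discrepancy of a foliation on $X$.
\end{example}

\section{Final remarks}

Two cases of \cite[Conjecture~5.1]{Barbassa} are not settled here. The
first is that of foliations which are neither transversely projective nor
pullbacks from surfaces. According to the conjecture of \cite{CLNLPT},
there are none.

The second is that of exceptional connections. The simplest examples live
on the Hilbert modular threefold of a totally real cubic field that is not
Galois over $\Q$. By Corollary~D, this case would follow from the vanishing
of the Chern classes of flat automorphic bundles in rational Chow groups, a
problem studied by Esnault and Harris~\cite{EsnaultHarris}. By Theorem~B,
it would also follow from Nori's conjecture~\cite{Nori} that a
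codimension-two cycle with zero Abel--Jacobi invariant is algebraically
trivial with rational coefficients.

In every case where we have proved algebraic triviality, the reason is the
following stronger property.

\begin{conjecture}
For every codimension-one foliation on a smooth complex projective variety,
$\theta\wedge d\theta$ is the differential of a rational two-form.
\end{conjecture}

By Theorem~B and Corollary~\ref{cor:iff}, this follows from the conjecture
of \cite{CLNLPT} together with Nori's conjecture. If it holds, then
Theorem~\ref{thm:formula} computes every discrepancy, and by Theorem~C the
set of all discrepancies on $X$ is exactly $\CH^2(X)_{\alg,\C}$.

\end{document}
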